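\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\calO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\DD}{\mathfrak D}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}

\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.25}

\begin{document}
\title{The classification of quaternionic Shimura surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the Enriques--Kodaira classification of the compact Shimura
surfaces attached to the unit groups of maximal quaternion orders over real
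quadratic fields. Two of them are rational, three are birational to K3
surfaces, nine are properly elliptic and all the others are of general type.
The same method shows that for the group of units of norm one the minimal
resolution is a minimal surface, except in the one case where it is rational.
\end{abstract}

\maketitle

\section{Introduction}
The place of the Hilbert modular surfaces in the Enriques--Kodaira
classification was determined by Hirzebruch, Van de Ven and Zagier
(\cite{Hi}, \cite{HV}, \cite{HZ}). Replacing the matrix algebra over a real
quadratic field by a totally indefinite quaternion division algebra, one
obtains compact surfaces, for which the same question has remained open.
Examples were studied by Shavel \cite{Sh} and Granath \cite{Gr}. Recently
D\v{z}ambi\'c and Ebrahimi \cite{DE} proved that these surfaces are of general
type with at most fourteen exceptions, and that three of the fourteen are
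properly elliptic. They left the Kodaira dimension of the other eleven
undetermined. In particular it was not known whether any of the surfaces is
rational, although their numerical computations indicated that two should be.

Here we settle all the remaining cases. None of the fourteen surfaces is of
general type: two are rational, three are blown up K3 surfaces and nine are
properly elliptic (Theorem \ref{main}). We also determine the minimal models
for the group of units of norm one, over every real quadratic field: apart from
one rational surface, the minimal resolution contains no $(-1)$-curve (Theorem
\ref{minimal}).

The classification of Hilbert modular surfaces rests on configurations of
modular curves, which most of our surfaces do not have. We construct no curves.
Instead we bound the $(-1)$-curves through their degree with respect to the
invariant metric, an idea that goes back to \cite{Hi} and \cite{HV}. We use the
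degrees in the two factors separately, and we apply the index theorem to the
orbit of a curve under Atkin--Lehner involutions.

Section 2 contains these restrictions on $(-1)$-curves. Section 3 describes the
fourteen surfaces and their singularities. The classification is proved in
section 4 and the minimality theorem in section 5.

\medskip
\noindent{\bf Notation and conventions.}
Let $k=\Q(\sqrt m)$, with $m>1$ squarefree, and let $\oo$ be its ring of
integers. We write $\pp_\ell$, $\pp'_\ell$ for the primes above a split or
ramified rational prime $\ell$. Let $B$ be a totally indefinite quaternion
division algebra over $k$, of reduced discriminant $\DD$, and let $\calO$ be any
maximal order of $B$. We denote by $\Ga$, respectively $\Ga^+$, the image in
$B^*/k^*$ of the units of $\calO$ of reduced norm $1$, respectively of totally
positive reduced norm. The letter $\La$ stands for either group. We set
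$X:=\La\backslash\HH^2$, where $\HH$ is the upper half plane, and we let
$\eta\colon Y\to X$ be the minimal resolution.

The letter $F$ always denotes an irreducible curve contracted by $\eta$. A
$(-n)$-curve is a smooth rational curve of self-intersection $-n$, and $\kappa$
is the Kodaira dimension.

\section{Elliptic points and exceptional curves}\label{curves}

We begin with some standard facts (see \cite{DE}, \S\S 2, 3). The surface $X$ is
projective, $K_X$ is ample and $q(Y)=0$. Setting $H:=\eta^*K_X$, one has
\[
H^2=HK_Y=2v,\qquad
v:=\frac{2\zeta_k(-1)}{[\La:\Ga]}\prod_{\pp\mid\DD}(N\pp-1).
\]
A noncentral element of $B^*$ of totally positive norm acts nontrivially on both
factors of $\HH^2$, so it has at most one fixed point. Every singular point $p$
of $X$ is a cyclic quotient singularity, of type $(n;1,q)$, and the corresponding
stabilizer generates a totally imaginary quadratic extension of $k$ in $B$,
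which we call the {\em field of $p$}. The possible orders $n$ are $2,3,4,5,6$ and
$12$. Order $5$ occurs only for $m=5$, and is resolved by a $(-3)$-curve and a
$(-2)$-curve. Order $12$ occurs only for $m=3$ and $\La=\Ga^+$, with $q=5$ or
$7$. If $\La=\Ga$, then order $4$ occurs only for $m=2$ and order $6$ only for
$m=3$.

Let $t_1,t_2$ be coordinates on the two factors that linearize the stabilizer of
a point above $p$. For $F$ over $p$ set
$\nu_i(F):=\frac1n\operatorname{ord}_F(t_i^n)>0$. Then
\[
H=K_Y+\Delta,\qquad \Delta=\sum_F d_FF,\qquad d_F=1-\nu_1(F)-\nu_2(F).
\]
Let $\Delta_p$ be the part of $\Delta$ over $p$, and let $Q_p$ be the quadratic
form whose matrix is minus the inverse of the intersection matrix of the curves
over $p$. For a divisor $A$ we write $Q_p(A)$ for its value on the vector of the
numbers $e_F=AF$. We set
\[
\rho_p(A):=Q_p(A)-\frac{(\Delta_pA)^2}{-\Delta_p^2},
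\]
omitting the last term if $p$ is a rational double point. The
Hirzebruch--Jung resolution gives the following values.
\[
\begin{array}{c|c|c|c|c|c}
\text{type}&-F^2&d_F&\nu_1-\nu_2&-\Delta_p^2&\rho_p\\ \hline
(3;1,1)&3&\frac13&0&\frac13&0\\
(4;1,1)&4&\frac12&0&1&0\\
(6;1,1)&6&\frac23&0&\frac83&0\\
(12;1,5)&3,2,3&\frac12,\frac12,\frac12&-\frac13,0,\frac13&1&
 \frac12e_2^2+\frac16(e_1-e_3)^2\\
(12;1,7)&2,4,2&\frac13,\frac23,\frac13&-\frac12,0,\frac12&\frac43&
 \frac12(e_1^2+e_3^2)
\end{array}
\]
For $m\ne5$ the remaining singular points have type $(n;1,-1)=A_{n-1}$. There
$d_F=0$, and the matrix of $Q_p$ has positive entries, those on the diagonal
being at least $(n-1)/n$. So if the $e_F$ are nonnegative integers, then
\begin{equation}\label{duval}
\rho_p(A)=Q_p(A)\ge\frac{n-1}{n}\sum_{F\text{ over }p}e_F .
\end{equation}

The forms $dz_1$, $dz_2$ define $\Q$-divisor classes on $X$, whose pull-backs to
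$Y$ we call $L_1$, $L_2$. They are represented by $1/2\pi$ times the hyperbolic
area forms of the two factors, hence $H=L_1+L_2$, $L_i^2=0$ and $L_1L_2=v$. By
the index theorem, the orthogonal complement of $L_1,L_2$ is negative definite.
Therefore every divisor $A$ on $Y$ satisfies
\begin{equation}\label{hodge}
(\eta^*\eta_*A)^2=A^2+\sum_pQ_p(A)\le\frac{2(L_1A)(L_2A)}{v}\le\frac{(HA)^2}{2v}.
\end{equation}

Assume that $\kappa(Y)\ge0$. Then distinct $(-1)$-curves of $Y$ are disjoint. Let
$Y\to Z$ be the morphism onto the minimal model, a composition of
$r=K_Z^2-K_Y^2$ blow-ups. We write $K_Y=P+E_1+\dots+E_r$, where $P$ is the
pull-back of $K_Z$ and the $E_j$ are the total transforms of the exceptional
curves. The $E_j$ are distinct, $E_j^2=K_YE_j=-1$, and each of them contains a
$(-1)$-curve of $Y$. We have
\begin{equation}\label{budget}
2v=HP+\sum_{j=1}^r HE_j .
\end{equation}
Here $HP\ge 0$, and by the index theorem $HP=0$ if and only if $\kappa(Y)=0$.

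To a $(-1)$-curve $E$ of $Y$ we attach the numbers
\[
\de:=HE=\Delta E-1,\qquad \theta:=(L_1-L_2)E,\qquad N:=\sum_FEF .
\]

\begin{lem}\label{degrees}
Let $E$ be a $(-1)$-curve. Then $L_iE>0$ for $i=1,2$, and the numbers
\[
k_i:=L_iE+\sum_F\nu_i(F)\,EF
\]
are positive integers with $k_1+k_2=N-1$. In particular $\de>|\theta|$ and
$N\ge3$.
\end{lem}
\begin{proof}
The curve $E$ is not contracted by $\eta$, and $L_iE\ge0$. If $L_1E=0$, then a
component of the inverse image of $\eta(E)$ in $\HH^2$ has the form
$\{z\}\times\HH$, and its stabilizer in $\La$ is a cocompact Fuchsian group. This
is impossible, because the first projection embeds this stabilizer in the abelian
group of rotations about $z$. The same holds for $L_2$.

Let $D_i$ be the Weil divisor on $X$ of a nonzero invariant meromorphic form
$f\,dz_i$, so that $\eta^*D_i$ represents $L_i$. Near a singular point the form
$dt_i/t_i$ is invariant. Hence $D_i+Z_i$ is locally principal, where $Z_i$ is the
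image of $\{t_i=0\}$. The coefficient of $F$ in $\eta^*Z_i$ is $\nu_i(F)$, so the
divisor $M_i:=\eta^*D_i+\sum\nu_i(F)F$ has integral coefficients. Thus $k_i=M_iE$
is a positive integer. Finally $M_1+M_2$ is numerically equivalent to
$K_Y+\sum F$.
\end{proof}

\begin{lem}\label{triangle}
Assume that $m\ne5$ and that $\DD$ has a prime factor that does not divide $6$.
Then $N\ge4$ for every $(-1)$-curve $E$.
\end{lem}
\begin{proof}
Otherwise $E^\circ:=E\setminus\bigcup F$ is a sphere with at most three
punctures. The quotient map $\HH^2\to X$ is unramified over the smooth locus, so
it gives a homomorphism $\pi_1(E^\circ)\to\La$. The image is generated by the
classes of two units $x,y\in\calO^*$ such that the classes of $x$, $y$ and $xy$
have order dividing $12$.

If $x$ and $y$ commute, the image is finite. Then a finite cover of $E^\circ$ has
a nonconstant holomorphic map to $\HH^2$, which is absurd. So
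$c:=xyx^{-1}y^{-1}\ne1$, and since $B$ is a division algebra we have
$\Nrd(c-1)=2-\Trd c\ne0$. For every $\pp\mid\DD$ the quotient of $\calO$ by the
two-sided prime above $\pp$ is commutative. Hence $\pp$ divides $2-\Trd c$.

Fix a real embedding and rescale $x,y$ to elements of $SL_2(\R)$. The eigenvalues
$\alpha^{\pm1}$, $\beta^{\pm1}$, $\gamma^{\pm1}$ of $x$, $y$, $xy$ are then $24$th
roots of unity. Fricke's identity for the trace of a commutator factors as
\[
\Trd c-2=\gamma^{-2}(\gamma-\alpha\beta)(\gamma-\alpha^{-1}\beta^{-1})
(\gamma-\alpha\beta^{-1})(\gamma-\alpha^{-1}\beta).
\]
A nonzero difference of $24$th roots of unity divides $24$. So every prime factor
of $\DD$ divides $6$, against the assumption.
\end{proof}

\begin{lem}\label{three}
Assume that $K_Y^2\ge0$. Then $\kappa(Y)\ge0$, and every $(-1)$-curve $E$
satisfies
\[
\sum_{F^2\ge-3}EF\le2 .
\]
\end{lem}
\begin{proof}
Since $HK_Y>0$, we have $h^0(-K_Y)=0$. Riemann--Roch gives
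$h^0(2K_Y)\ge\chi(\calO_Y)+K_Y^2\ge1$. If $Y$ contains a $(-1)$-curve $E$, then
$K_Z^2>0$, so $K_Y$ is big.

Suppose that the sum is at least $3$. Choose $F_1,F_2,F_3$ with $F_i^2\ge-3$,
each curve $F$ being chosen at most $EF$ times. The divisor $D:=3E+F_1+F_2+F_3$
meets each of its components nonnegatively, so it is nef. On the other hand
$K_YD\le0$, which is impossible since $K_Y$ is big and $D$ is not numerically
trivial.
\end{proof}

Next we introduce the Atkin--Lehner involutions. Consider the image in $B^*/k^*$
of the elements of totally positive norm that normalize $\calO$. The reduced norm
maps this group to $k^*/k^{*2}$ with kernel $\Ga$. So its quotient $G$ by $\La$ is
an elementary abelian $2$-group. The group $G$ acts on $X$ and on $Y$, preserving
the classes $L_i$ and the numbers $\nu_i(F)$, and its nontrivial elements have
finitely many fixed points on $X$. We call a subgroup $W\subset G$
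{\em admissible} if it acts freely on the set of singular points of $X$.

For $w\in G$ let $\mathfrak a(w)$ be the product of the prime factors of $\DD$ at
which the norm of $w$ has odd valuation.

\begin{lem}\label{AL}
Assume that $k$ has class number $1$. Then:
\begin{itemize}
\item[i)] every divisor of $\DD$ that has a totally positive generator is of the
form $\mathfrak a(w)$ for some $w\in G$;
\item[ii)] if a prime factor of $\mathfrak a(w)$ is inert in the field of a
singular point $p$, then $w(p)\ne p$.
\end{itemize}
\end{lem}
\begin{proof}
By Eichler's theorems (\cite{V2}, Ch.~III, \S5), the two-sided ideals of $\calO$
are principal and $\Nrd(\calO^*)=\oo^*$. This gives i). If $w(p)=p$, then $w$ has
a representative in $B^*$ that fixes a point of $\HH^2$ above $p$. It commutes
with the stabilizer of that point, so it lies in the field of $p$. Its norm then
has even valuation at every prime that is inert in this field.
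\end{proof}

Let $W$ be admissible of order $g$, and let $E$ be a $(-1)$-curve. Set
\[
A:=\sum_{w\in W}wE,\qquad \lambda:=\frac{H^2}{g},\qquad \mu:=\frac{-\Delta^2}{g},
\]
so that $K_Y^2=g(\lambda-\mu)$. Notice that $\mu>0$, because $\Delta E>1$. Choose
one singular point in each orbit of $W$, and put $e_F:=AF$ for the curves $F$ over
the chosen points. We call these curves, each counted $e_F$ times, the
{\em contacts} of $E$. There are $N$ contacts, and
\begin{equation}\label{contacts}
\de+1=\sum d_Fe_F,\qquad
\theta=k_1-k_2-\sum\bigl(\nu_1(F)-\nu_2(F)\bigr)e_F .
\end{equation}
Finally, summing over the chosen points, we set
\[
x:=\sum_pQ_p(A),\qquad \rho:=x-\frac{(\de+1)^2}{\mu}.
\]

\begin{prop}\label{index}
Assume that $\kappa(Y)\ge0$. With the above notation:
\begin{itemize}
\item[i)] $x-1\le(\de^2-\theta^2)/\lambda$;
\item[ii)] $\rho\ge\sum_p\rho_p(A)\ge0$;
\item[iii)] if $\rho=0$, there is a constant $c$ such that $e_F=c\,K_YF$ for all
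$F$.
\end{itemize}
\end{prop}
\begin{proof}
A nontrivial element $w\in W$ is an involution of $Y$ with finitely many fixed
points. Suppose that $wE=E$, and contract $E$. At the image point $w$ acts either
as $-1$ or as a reflection. In both cases it fixes a curve of $Y$ pointwise, a
contradiction. So the curves $wE$ are distinct, hence disjoint, and $A^2=-g$. Now
(\ref{hodge}) reads $-g+gx\le g^2(\de^2-\theta^2)/2v$, which is i).

Let $A_0$ be the orthogonal projection of $A$ on the span of the curves $F$. Then
$-g\rho$ is the square of the component of $A_0$ orthogonal to $\Delta$, while
$-g\sum\rho_p(A)$ is the square of its component orthogonal to all the
$\Delta_p$. This gives ii). It also gives iii), since $\Delta F=-K_YF$.
\end{proof}

\section{The fourteen surfaces}\label{examples}

Our starting point is the following result, whose proof includes a finite check
by computer. Conjugate discriminants give isomorphic surfaces and are not
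distinguished.

\begin{thm}[\cite{DE}, Theorem C]\label{DEthm}
There are exactly fourteen triples $(m,\DD,\La)$ with $K_Y^2\le0$. In all other
cases $Y$ is of general type. Three of the fourteen are given by
$(m,\DD)=(5,(2)\pp_5)$, $(5,(2)(3))$ and $(17,\pp_2\pp_2')$, where $\Ga=\Ga^+$, and
these are minimal properly elliptic surfaces.
\end{thm}

We need the singularities of the other eleven. They are given by a formula of
Vign\'eras (\cite{V1}; see \cite{DE}, Proposition 2.4), which we state for $k$ of
class number $1$. Let $S$ be an $\oo$-order, of class number $h(S)$, in a totally
imaginary quadratic extension $L$ of $k$. Set $S^*_{\Ga^+}:=S^*$, and let
$S^*_\Ga$ be the group of units whose norm lies in $\oo^{*2}$. If
$n:=[S^*_\La:\oo^*]>1$ and the conductor of $S$ is prime to $\DD$, then $S$
contributes
\begin{equation}\label{count}
\frac{2h(S)}{[\La:\Ga]\,[S^*:S^*_\La]}
\prod_{\pp\mid\DD}\Bigl(1-\Bigl(\frac L\pp\Bigr)\Bigr)
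\end{equation}
singular points of order $n$ with field $L$. All singular points arise in this
way, and the types $(n;1,q)$ and $(n;1,-q)$ occur equally often.

The orders that we need are the following. Each is recorded as the triple
(conductor, $[S^*:\oo^*]$, $h(S)$).
\[
\begin{array}{c|c|l|l}
m&\zeta_k(-1)&L=k(\sqrt{-1})&L=k(\sqrt{-3})\\ \hline
2&1/12&(1,4,1),\ (\pp_2,2,1)&(1,3,1)\\
3&1/6&\multicolumn{2}{l}{(1,12,1),\ (\pp_2,4,1),\ (2,2,1),\ (\pp_3,3,1)}\\
6&1/2&(1,4,2)&(1,6,1),\ (\pp_3,3,1)\\
21&1/3&&(1,6,1),\ (2,2,1)\\
33&1&(1,2,2)&(1,6,1),\ (\pp_3,3,1)\\
57&7/3&(1,2,2)&(1,6,1),\ (\pp_3,3,2)
\end{array}
\]
These six fields have class number $1$, and $[\Ga^+:\Ga]=2$ except for $m=2$. For
$m=3$ both extensions equal $\Q(\zeta_{12})$, and $[S^*:S^*_\Ga]$ is $2$ for the
first two orders and $1$ for the last two. For $m=2,3$ and $\La=\Ga$ the list is
complete. In the remaining cases below, every omitted order has a conductor not
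prime to $\DD$, or lies in a field in which a prime factor of $\DD$ splits.

We compute the invariants from $K_Y^2=2v+\Delta^2$ and from
$4\chi(\calO_Y)=v+\sum_p(1-1/n_p)$, where $n_p$ is the order of $p$ (\cite{DE},
Theorem 3.1). In the next table $n^a$ stands for $a$ singular points of order
$n$.
\[
\begin{array}{c|c|c|c|c|l|c|c}
\text{case}&m&\DD&\La&v&\text{singular points}&\chi(\calO_Y)&K_Y^2\\ \hline
1&3&\pp_2\pp_3&\Ga&2/3&6^4&1&-4\\
2&3&\pp_2\pp_3&\Ga^+&1/3&12^4&1&-4\\
3&3&\pp_2\pp_{11}&\Ga^+&5/3&12^4,\ 3^4&2&-2\\
4&6&\pp_2\pp_5&\Ga^+&2&6^4,\ 3^4&2&-2\\
5&33&\pp_2\pp_2'&\Ga^+&1&6^4,\ 3^4,\ 2^2&2&-4\\
6&57&\pp_2\pp_2'&\Ga^+&7/3&6^4,\ 3^8,\ 2^2&3&-2\\
7&2&\pp_2\pp_7&\Ga&1&4^4&1&0\\
8&3&\pp_2\pp_{11}&\Ga&10/3&6^4,\ 3^8&3&0\\
9&3&\pp_3\pp_{11}&\Ga^+&10/3&12^4,\ 4^4,\ 2^4&3&0\\
10&6&\pp_2\pp_3&\Ga^+&1&4^4&1&0\\
11&21&\pp_3\pp_5&\Ga^+&8/3&6^4,\ 2^4&2&0
\end{array}
\]
All these surfaces have $K_Y^2\le0$. Together with the three named in Theorem
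\ref{DEthm}, which we number 12, 13 and 14, they are therefore the fourteen
surfaces of that theorem.

\begin{lem}\label{involution}
In cases 3, 4 and 7--11 there is an admissible group of order $2$. In case 6
there is an involution $w\in G$ that moves every singular point of order $3$ or
$6$.
\end{lem}
\begin{proof}
We apply Lemma \ref{AL}. In case 7 take $\mathfrak a(w)=(3+\sqrt2)$ and in case 10
take $\mathfrak a(w)=(3+\sqrt6)$. These primes are inert in $k(\sqrt{-1})$, the
field of all the singular points.

In the other cases take $\mathfrak a(w)=\DD$. Both its factors are inert in
$k(\sqrt{-3})$, the field of the points in question. In case 6 we have
$\DD=(2)$. In the remaining cases $\DD$ has a totally positive generator because
each factor has a generator of negative norm: $1+\sqrt3$, $\sqrt3$, $1+2\sqrt3$ for
$m=3$; $2+\sqrt6$, $1+\sqrt6$ for $m=6$; $(3+\sqrt{21})/2$, $(1+\sqrt{21})/2$ for
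$m=21$.
\end{proof}

\section{The classification theorem}\label{classification}

We can now state the main result.

\begin{thm}\label{main}
The surface $Y$ is of general type if and only if $K_Y^2>0$. The fourteen
surfaces with $K_Y^2\le0$ are as follows:
\begin{itemize}
\item[i)] in cases 1 and 2, $Y$ is rational;
\item[ii)] in cases 3, 4 and 5, $Y$ is a K3 surface blown up $2$, $2$ and $4$ times
respectively;
\item[iii)] in case 6, $Y$ is a minimal properly elliptic surface blown up twice;
\item[iv)] in cases 7--14, $Y$ is a minimal properly elliptic surface.
\end{itemize}
\end{thm}

The proof uses three preliminary results. The first one will serve again in
section 5.

\begin{prop}\label{criterion}
Assume that $m\ne5$, that $K_Y^2\ge0$, and that there is an admissible group with
$\mu\le10/3$. Assume also that either $\mu\le1$ or $\DD$ has a prime factor that
does not divide $6$. Then $Y$ is minimal.
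\end{prop}
\begin{proof}
By Lemma \ref{three} we have $\kappa(Y)\ge0$. Suppose that $E$ is a $(-1)$-curve.
Since $\lambda\ge\mu$ and $\de>|\theta|$, we may replace $\lambda$ by $\mu$ in
Proposition \ref{index}, i). This gives
\begin{equation}\label{key}
1+2\de+\theta^2\le\mu(1-\rho)\le\tfrac{10}3(1-\rho).
\end{equation}
In particular $\mu>1$, so $N\ge4$ by Lemma \ref{triangle}.

By Lemma \ref{three} at least $N-2$ contacts have $F^2\le-4$. For these
$d_F\ge1/2$ and $\nu_1=\nu_2$. A contact with $F^2=-3$ has $d_F\ge1/3$. By the
first table and (\ref{duval}), $\rho$ is at least half the number of contacts with
$F^2=-2$. Since $\rho<1$, there is at most one such contact.

Assume that there is one. Then $\rho\ge1/2$ and
$\de\ge\frac12+\frac12+\frac13-1=\frac13$. By (\ref{key}) both inequalities are
equalities and $\theta=0$. Hence $N=4$, and the contacts lie over points of types
$(4;1,1)$, $(4;1,1)$, $(3;1,1)$ and $A_1$. All of them have $\nu_1=\nu_2$, so
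$\theta=k_1-k_2$ by (\ref{contacts}). This number is odd, because $k_1+k_2=3$, and
we have a contradiction. So no contact is a $(-2)$-curve.

Assume next that $N\ge5$. Then $\de\ge\frac32+\frac23-1=\frac76$. By (\ref{key})
equality holds and $\rho=0$. So there are three contacts of type $(4;1,1)$ and two
of type $(3;1,1)$. The constant $c$ of Proposition \ref{index}, iii) is an integer,
being equal to $e_F$ for a $(-3)$-curve. Then $e_F=2c$ is even for every
$(-4)$-curve, again a contradiction.

We are left with $N=4$. Here $k_1-k_2=\pm1$ and $\theta=\pm1+j/3$, where $j$ is the
sum of the numbers $e_1-e_3$ over the chosen points of type $(12;1,5)$. By Lemma
\ref{three} we have $|j|\le2$. If $j=0$, then $\de>|\theta|=1$, which contradicts
(\ref{key}). If $j\ne0$, then $\rho\ge1/6$, so (\ref{key}) gives
$1+2\de+\theta^2\le25/9$. But for $|j|=1$ we have $\de\ge5/6$ and $|\theta|\ge2/3$,
and for $|j|=2$ we have $\de\ge1$. Both are incompatible with this bound.
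\end{proof}

\begin{lem}\label{large}
In cases 3 and 4 every $(-1)$-curve satisfies $\de\ge v$.
\end{lem}
\begin{proof}
We have $p_g(Y)=1$, so $\kappa(Y)\ge0$. For the admissible group of Lemma
\ref{involution} we have $\lambda=v$ and $\mu=v+1$. Proposition \ref{index}, i)
becomes
\begin{equation}\label{square}
\rho+\frac{\theta^2}{v}\le\frac{(v-\de)^2}{v(v+1)} .
\end{equation}
Suppose that $0<\de<v$. The right hand side is then smaller than
$v/(v+1)\le2/3$. The rational double points of $X$ have type $A_2$ or $A_5$, so by
(\ref{duval}) no contact lies over them. Since $N\ge4$ by Lemma \ref{triangle}, it
follows that $\de\ge1/3$. The points of each remaining type form a single orbit.

Consider case 4, where $v=2$. Let $s$ and $t$ be the numbers of contacts of types
$(6;1,1)$ and $(3;1,1)$. Then
\[
\de=\frac{2s+t}3-1,\qquad
\rho=\frac{s^2}6+\frac{t^2}3-\frac{(2s+t)^2}{27}=\frac{(s-4t)^2}{54}.
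\]
The right hand side of (\ref{square}) is $(9-2s-t)^2/54\le25/54$. So the integer
$\theta=k_1-k_2$ is zero. Hence $N=s+t$ is odd, and $s+t\ge5$. From $\de<2$ we get
$2s+t\le8$, hence $s\le3$. From (\ref{square}) we get $4t-s\le9-2s-t$, that is
$s+5t\le9$, hence $t\le1$. This contradicts $s+t\ge5$.

Consider case 3, where $v=5/3$. Now (\ref{square}) gives $\rho\le2/5$, so no
contact is a $(-2)$-curve. Let $a$, $b$ and $t$ be the numbers of contacts over the
points of types $(12;1,5)$, $(12;1,7)$ and $(3;1,1)$. Set
\[
y:=3a+4b+2t=6(\de+1),\qquad u:=15a^2+20b^2+20t^2 .
\]
We have $x\ge u/60$, so Proposition \ref{index}, i) gives $u-60\le(y-6)^2$. By the
Cauchy--Schwarz inequality $u\ge6(a+b+t)^2\ge96$, hence $y\ge12$. Since $a,b,t$ are
integers, we also have
\[
u-15y+80=15(a-1)(a-2)+20(b-1)(b-2)+10(t-1)(2t-1)\ge0 .
\]
Therefore $15y-140\le(y-6)^2$, that is $(y-11)(y-16)\ge0$. So $y\ge16$, which means
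$\de\ge5/3$, contrary to our assumption.
\end{proof}

\begin{lem}\label{small}
In cases 5 and 6, if $r\ge4$ then $\sum_jHE_j\ge2$.
\end{lem}
\begin{proof}
Here $p_g(Y)>0$, so $\kappa(Y)\ge0$. The numbers $HE_j$ are positive multiples of
$1/3$, so it is enough to show that at most two of them equal $1/3$.

Let $E$ be a $(-1)$-curve with $\de=1/3$. We apply Proposition \ref{index} with $W$
trivial. Since $v\ge1$, it gives $x\le19/18$. Let $C_1,C_2$ be the two
$(-6)$-curves contracted by $\eta$, set $s:=E(C_1+C_2)$, and let $t$ be the number of
contacts of type $(3;1,1)$. Then $2s+t=4$, and these contacts contribute at least
$s/6+t/3$ to $x$. This excludes $(s,t)=(0,4)$.

If $(s,t)=(1,2)$, then by (\ref{duval}) there is no other contact. The inclusion
$\Ga\subset\Ga^+$ defines a double cover of $Y$, branched on a sum of curves $F$.
The group $\Ga$ contains the elements of order $3$ and has no element of order $6$.
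So the branch divisor contains $C_1$ and $C_2$ and none of the $(-3)$-curves. Its
intersection number with $E$ is then $1$, which is impossible because it is
divisible by $2$.

Hence $(s,t)=(2,0)$. Since $N\ge3$, there is a contact over a rational double
point. The bound $x\le19/18$ shows that there is exactly one, that the point has
type $A_1$ or $A_2$, and that $EC_1=EC_2=1$. Thus $N=3$ and $k_1=k_2=1$. Over a
point $A_2$ we have $\{\nu_1,\nu_2\}=\{1/3,2/3\}$, and then one of the numbers
$L_iE$ would be $1-\frac16-\frac16-\frac23=0$. So the third contact is the curve
$F_0$ over a node.

There is at most one such curve $E$. Indeed, if $E'$ is another one, then
(\ref{hodge}) applied to $E+E'$ gives
\[
\frac13=-2+\frac46+\frac46+1\le\frac{(2/3)^2}{2v}\le\frac29 .
\]

Now assume that $HE_j=1/3$. Then $E_j=E+D$, where $D$ is effective and contracted
by $\eta$. Since $K_YD=0$, the components of $D$ are $(-2)$-curves. Write
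$D=aF_0+D'$, with $D'$ disjoint from $F_0$ and from $E$. The equality $E_j^2=-1$
reads $2a-2a^2+D'^2=0$. So $D'=0$, and $E_j$ is either $E$ or $E+F_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{DEthm} we only have to consider cases 1--11.

\smallskip
\noindent{\em Cases 1 and 2.} In case 1 suppose that $\kappa(Y)\ge0$. Then $r\ge4$
and $2v=4/3$, so by (\ref{budget}) there is a $(-1)$-curve $E$ with $\de\le1/3$. Let
$s$ be its total intersection with the two $(-6)$-curves. From
$0<\de=2s/3-1$ we get $s=2$ and $\de=1/3$. Since $N\ge3$, the curve $E$ also meets
the resolution of a point $A_5$. Now (\ref{duval}) and (\ref{hodge}) give
\[
\frac16=-1+\frac13+\frac56\le\frac{\de^2}{2v}=\frac1{12},
\]
a contradiction. So $\kappa(Y)=-\infty$, and $Y$ is rational because $q(Y)=0$. The
surface of case 2 is dominated by that of case 1, so it is rational by
Castelnuovo's theorem.

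\smallskip
\noindent{\em Cases 3, 4 and 5.} In cases 3 and 4 we have $r\ge2$, and $HE_j\ge v$
for every $j$ by Lemma \ref{large}. In case 5 we have $r\ge4$, and
$\sum HE_j\ge2=2v$ by Lemma \ref{small}. In all three cases (\ref{budget}) forces
$HP=0$. So $Z$ is minimal with $\kappa(Z)=0$ and $\chi(\calO_Z)=2$. Hence it is a K3
surface, and $r=-K_Y^2$.

\smallskip
\noindent{\em Case 6.} Here $p_g(Y)=2$, so $\kappa(Y)\ge1$. Suppose that $Y$ is of
general type. We claim that $K_Z^2$ is even.

The involution $w$ of Lemma \ref{involution} acts on $Z$. Let $R$ be the divisorial
part of its fixed locus. The strict transform in $Y$ of a component of $R$ is fixed
pointwise by $w$, so it is a $(-2)$-curve $F$ over a node of $X$. All the terms in
$0=K_YF=PF+\sum E_jF$ are nonnegative, hence $PF=0$. Thus $K_ZR=0$, and $R^2$ is even
by adjunction. The quotient $Z/w$ has only nodes, and $K_Z-R$ is the pull-back of
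its canonical divisor, which is Cartier. So $(K_Z-R)^2$ is even, and the claim
follows.

We now have $K_Z^2\ge2$ and $r\ge4$. Lemma \ref{small} and (\ref{budget}) give
$HP\le\frac{14}3-2=\frac83$. This contradicts the index theorem, by which
$(HP)^2\ge H^2P^2\ge28/3$. Hence $\kappa(Y)=1$, $K_Z^2=0$ and $r=2$.

\smallskip
\noindent{\em Cases 7--11.} Since $K_Y^2=0$, the admissible group of Lemma
\ref{involution} has $\mu=\lambda=v\le10/3$. In cases 7 and 10 we have $\mu=1$. In
cases 8, 9 and 11 the discriminant has a factor above $5$ or $11$. So $Y$ is minimal
by Proposition \ref{criterion}, and $\kappa(Y)\ge0$ by Lemma \ref{three}. As
$K_Y^2=0$ and $HK_Y>0$, we conclude that $\kappa(Y)=1$.
\end{proof}

\section{Minimal models for the norm one group}\label{application}

Proposition \ref{criterion} applies to infinitely many surfaces of general type as
well, and it yields the following.

\begin{thm}\label{minimal}
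Let $\La=\Ga$. If $(m,\DD)\ne(3,\pp_2\pp_3)$, then $Y$ is a minimal surface of
Kodaira dimension $1$ or $2$.
\end{thm}
\begin{proof}
By section 3 and Theorem \ref{main} we have $K_Y^2\ge0$ and $\kappa(Y)\ge1$. If
$F^2\ge-3$ for every $F$, then a $(-1)$-curve would have $N\le2$ by Lemma
\ref{three}, against Lemma \ref{degrees}. So we may assume that either $m=2$ and $X$
has points of order $4$, or $m=3$ and $X$ has points of order $6$.

Let $m=2$, and let $f\ge1$ be the number of odd prime factors of $\DD$. By
(\ref{count}) these primes are inert in $k(\sqrt{-1})$. None of them is $(3)$, which
splits in this field. So they do not divide $6$, and if $X$ has points of order $3$
they are inert in $k(\sqrt{-3})$ too. Every ideal of $\oo$ has a totally positive
generator, so Lemma \ref{AL} gives an admissible group of order $2^f$. By
(\ref{count}) there are $2^f$ points of type $(4;1,1)$ and at most $2^{f+1}$ points
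of type $(3;1,1)$. Hence $\mu\le1+\frac23$, and Proposition \ref{criterion} applies.

Let $m=3$, and let $f$ be the number of prime factors of $\DD$. The field of every
singular point is $\Q(\zeta_{12})$. It is unramified over $k$ at all finite places,
so by (\ref{count}) all the prime factors of $\DD$ are inert in it. The narrow class
number of $k$ is $2$, and $G$ is an elementary abelian $2$-group. So Lemma \ref{AL}
gives a subgroup of $G$ of order $2^{f-1}$ on which $w\mapsto\mathfrak a(w)$ is
injective, and this subgroup is admissible. By (\ref{count}) there are $2^{f-1}$
points of type $(6;1,1)$ and at most $2^f$ points of type $(3;1,1)$. Hence
$\mu\le\frac83+\frac23=\frac{10}3$. Since $\DD\ne\pp_2\pp_3$, some prime factor of
$\DD$ does not divide $6$, and Proposition \ref{criterion} applies again.
\end{proof}

\begin{rem}
Theorem \ref{minimal} does not extend to $\Ga^+$: the surfaces of cases 3--6 are
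neither rational nor minimal. The first paragraph of the proof does show that for
$\La=\Ga^+$ the surface $Y$ is minimal whenever $X$ has no singular point of order
$4$, $6$ or $12$.
\end{rem}

\end{document}
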